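\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cc}{{\mathfrak c}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\Su}{{\mathbb S}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\addN}{{\rm add}({\mathcal N})}
\newcommand{\omf}{P(\omega)/{\rm fin}}
\newcommand{\subs}{\subseteq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Maximal chains in the Calkin algebra]{Maximal chains in the Calkin algebra and Hadwin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


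\begin{abstract}
Hadwin conjectured that the Continuum Hypothesis is equivalent to the statement that all maximal chains of projections in the Calkin algebra are order-isomorphic. We show that this equivalence can fail. After any number of Cohen reals, or any number of random reals, are added to a model of CH, every maximal chain is isomorphic to the surreal numbers of countable length with two endpoints adjoined. The same is true in $\omf$. We also prove in ZFC that some maximal chain of projections has this order type if and only if $\bb=\omega_1$, and that Hadwin's equivalence does hold under Martin's Axiom.
\end{abstract}

\maketitle

Let $\Bc$ be the algebra of bounded operators on a separable infinite-dimensional complex Hilbert space $\Hc$, and let $\pi:\Bc\to\Cc$ be the quotient by the compact operators. The projections of the Calkin algebra $\Cc$ form a partially ordered set $\Pc$. Each $a\in\Pc$ equals $\pi(p)$ for some projection $p\in\Bc$, which we call a \emph{lift} of $a$, and $\pi(p)\leq\pi(q)$ means that $(1-q)p$ is compact. Once an orthonormal basis $\{e_n\}$ has been chosen, $P_A$ denotes the projection onto the closed span of $\{e_n:n\in A\}$; in particular $P_n$ has rank $n$. The map $A\mapsto\pi(P_A)$ induces an order embedding of $\omf$ into $\Pc$. We write $\cc=2^{\aleph_0}$, and $\bb$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination.

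Hadwin \cite{Had} proved from CH that $\Pc$ has only one maximal chain up to order isomorphism, and he conjectured the converse. Wofsey \cite[Theorem 1.4 and Corollary 1.6]{Wof} obtained a model with non-isomorphic maximal chains by forcing maximal well-ordered sequences of two different cofinalities, and left the conjecture open. The question that remained is whether non-isomorphic maximal chains exist in \emph{every} model where CH fails. We show that they do not. Let $\Su$ be the tree $2^{<\omega_1}$ ordered from left to right (Definition \ref{sur}). Our results are:
\begin{enumerate}
\item If any number of Cohen reals, or of random reals, are added to a model of CH, then every maximal chain in $\Pc$ or in $\omf$ has order type $1+\Su+1$. So Hadwin's conjecture can fail, with $\cc$ arbitrarily large (Corollaries \ref{chains} and \ref{hadwin}).
\item In ZFC, $\Pc$ has a maximal chain of type $1+\Su+1$ iff $\bb=\omega_1$. When $\bb=\omega_1$, the maximal chains in $\Pc$ are all isomorphic iff every chain in $\Pc$ embeds into $\Su$ (Theorem \ref{bthm} and Corollary \ref{char}).
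\item Under Martin's Axiom, the maximal chains in $\Pc$ are all isomorphic iff CH holds (Corollary \ref{macor}).
\end{enumerate}
These are proved in Sections 1, 2 and 3 respectively. Only Section 1 uses forcing.

The first result comes from a theorem about arbitrary Borel partial orders, and it has several predecessors. Kunen \cite{KunT} showed that $\omf$ has no chain of type $\omega_2$ in the Cohen model, and Vaccaro \cite{Vac} showed the same for $\Pc$; see \cite{Kos} for more recent work on $\Cc$ in that model. Both facts follow from (1), because $\omega_2$ does not embed into $\Su$. The idea that arguments from CH can survive the addition of Cohen reals is familiar from the weak Freese--Nation property \cite{FKS}, from Stepr\=ans's characterization of $\omf$ in the $\aleph_2$-Cohen model (see \cite{DH}), and from Woodin's discontinuous homomorphism \cite{Woo}. The closest isomorphism theorem we know is due to Dumas \cite{Dum}. It concerns $\eta_1$-orders satisfying certain technical conditions, after $\aleph_2$ Cohen reals are added to a model of CH with a simplified morass. Our argument needs no morass, no bound on the number of reals added, and no definability of the chain, and it treats measure and category together.

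Section 2 adapts the gap constructions of Hausdorff \cite{Hau} and Rothberger \cite{Rot} to projections, and Section 3 combines the outcome with a gap discovered by Zamora-Avil\'es \cite{Zam}. We do not know whether the maximal chains in $\Pc$ can all be isomorphic when $\bb>\omega_1$.

\section{Forcing all maximal chains to be isomorphic}

We begin with the one property of maximal chains that the forcing argument uses.

\begin{definition}
A linear order $L$ is an \emph{$\eta_1$-order} if, whenever $A,B\subs L$ are countable (possibly empty) and every element of $A$ is less than every element of $B$, some element of $L$ lies strictly between $A$ and $B$. A \emph{pregap} in a partial order is a pair $(A,B)$ of nonempty chains with $a<b$ for all $a\in A$ and $b\in B$. An \emph{interpolant} of it is an element $c$ with $a<c<b$ for all such $a$ and $b$.
\end{definition}

We will often use the fact that countably many commuting projections in $\Cc$ can be diagonalized simultaneously: there is an orthonormal basis in which each has the form $\pi(P_A)$ \cite[Lemma 12.4.4]{Far}. This applies to every countable chain in $\Pc$. The following known consequence is what lies behind Hadwin's theorem.

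\begin{lemma}\label{eta}
Every countable pregap in $\Pc$ or in $\omf$ has an interpolant. If $L$ is a maximal chain in either order, then $L\setminus\{0,1\}$ is an $\eta_1$-order.
\end{lemma}
\begin{proof}
The first statement is classical for $\omf$, and it follows for $\Pc$ by diagonalization. Let $A<B$ be countable subsets of $L\setminus\{0,1\}$, and let $c$ interpolate $(A\cup\{0\},B\cup\{1\})$. If no element of $L$ interpolated this pregap, then $c$ would be comparable with every element of $L$ without belonging to $L$, contrary to maximality.
\end{proof}

\begin{definition}\label{sur}
Let $\Su$ be the set of binary sequences $s$ of countable ordinal length $|s|$, linearly ordered so that $s\cat0\cat u<s<s\cat1\cat v$ for all $s,u,v$.
\end{definition}

This is the set of surreal numbers of countable length, and it is an $\eta_1$-order \cite[Chapter 2]{Gon}. It has no strictly monotone $\omega_2$-sequence. Indeed, such a sequence would have an $\omega_1$-subsequence whose terms have one fixed length, and along that subsequence the countably many coordinates would stabilize one after another.

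We next describe how our isomorphisms will be built. Let $L$ be an $\eta_1$-order. A \emph{labelling} of $L$ is a map $\varphi:\Su\to L$ such that $\varphi(s)\in L_s$ for every $s$, where $L_s$ is the set of $y\in L$ satisfying
\begin{equation}\label{sides}
\text{for all $\xi<|s|$:}\quad y<\varphi(s\res\xi)\ \text{ if }s(\xi)=0,\qquad \varphi(s\res\xi)<y\ \text{ if }s(\xi)=1.
\end{equation}
The set $L_s$ is convex, and it depends only on the labels of the proper initial segments of $s$. If those labels obey the rule, then each lower bound in \eqref{sides} is less than each upper bound, so $L_s\neq\emptyset$. Thus a labelling can be built by recursion on $|s|$, with $\varphi(s)$ chosen freely from $L_s$.

\begin{lemma}\label{label}
A labelling $\varphi$ is an order embedding. If $x\in L$ is not in its range, then there is $z\in2^{\omega_1}$ such that $x\in L_{z\res\xi}$ for all $\xi<\omega_1$.
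\end{lemma}
\begin{proof}
By \eqref{sides}, $\varphi(s\cat0\cat u)<\varphi(s)<\varphi(s\cat1\cat v)$. Given $x$, define $z$ recursively by setting $z(\xi)=0$ if $x<\varphi(z\res\xi)$ and $z(\xi)=1$ otherwise.
\end{proof}

To make $\varphi$ onto we do bookkeeping along each branch separately. Fix a map $\xi\mapsto(i(\xi),j(\xi))$ from $\omega_1$ to $\omega_1\times\omega_1$ that takes each value uncountably often and has $i(\xi)\leq\xi$. On reaching a node $s$, and before choosing $\varphi(s)$, we will \emph{list} a nonempty set of at most $\aleph_1$ objects, called \emph{tasks}, as $(\tau_{s,j})_{j<\omega_1}$. The \emph{current task} at a node $s$ of length $\xi$ is $\tau_{s\res i(\xi),j(\xi)}$. Then for any $z\in 2^{\omega_1}$, a task listed at some initial segment of $z$ is current at $z\res\xi$ for uncountably many $\xi$.

For the rest of this section, \emph{small} means meager throughout in the Cohen case, and null throughout in the random case. We use the word for subsets of $2^D$ with $D$ countable; when $D$ is finite, only the empty set is small. In either case there is no uncountable family of disjoint non-small Borel sets. If $E\subs2^D\times2^D$ is Borel, then $\{u:E_u\text{ is small}\}$ is Borel, and if all the sections $E_u$ are small then so is $E$ \cite[8.41, 16.1, 17.25]{Kec}. A Borel code for $\{u:E_u\text{ is small}\}$ is obtained from a code for $E$ by a recursion that is absolute for transitive models of ZFC.

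\begin{definition}
Let $\prec$ be a Borel strict partial order on $2^\omega$, let $n\leq\omega$, and let $f:2^n\to2^\omega$ and $X\subs2^n$ be Borel. A point $y\in2^\omega$ \emph{splits} $(f,X)$ if neither of the sets
\[\{t\in X:y\not\prec f(t)\}\qquad\text{and}\qquad\{t\in X:f(t)\not\prec y\}\]
is small.
\end{definition}

\begin{lemma}\label{split}
The set $Z$ of those $u\in X$ for which $f(u)$ does not split $(f,X)$ is a small Borel set. It has a code in any transitive model of ZFC containing codes for $\prec$, $f$ and $X$.
\end{lemma}
\begin{proof}
Let $Z_0$ be the set of $u\in X$ such that $\{t\in X:f(u)\not\prec f(t)\}$ is small. Define $Z_1$ in the same way with the order reversed, so that $Z=Z_0\cup Z_1$. By the facts above, these sets are Borel and have codes in the model. The set
\[E=\{(u,t)\in Z_0\times Z_0:f(u)\not\prec f(t)\}\]
has small sections, so both $E$ and its reflection in the diagonal are small. Since $\prec$ is asymmetric, these two sets cover $Z_0\times Z_0$. Hence $Z_0\times Z_0$ is small, and so is $Z_0$. The same argument applies to $Z_1$.
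\end{proof}

Let $\kappa$ be an infinite cardinal, and let $g\in2^\kappa$ be generic over $V$, either for the finite partial functions from $\kappa$ to $2$ or for the measure algebra of $2^\kappa$. Call a set a \emph{support} if it is a countable subset of $\kappa$ in $V$. We need the following standard properties of these two forcings (see \cite{KunR}).
\begin{itemize}
\item[(F1)] Cardinals are preserved, and each countable subset of $\kappa$ in $V[g]$ is contained in a support.
\item[(F2)] Each $x\in2^\omega$ in $V[g]$ equals $F(g\res A)$ for some support $A$ and some Borel map $F:2^A\to2^\omega$ coded in $V$.
\item[(F3)] If $B$ and $D$ are disjoint supports, then $g\res D$ belongs to no small Borel subset of $2^D$ coded in $V[g\res B]$.
\item[(F4)] If CH holds in $V$ and $B$ is a support, then CH holds in $V[g\res B]$.
\end{itemize}

\begin{theorem}\label{main}
Suppose that $V$ satisfies CH and that $V[g]$ is obtained by adding $\kappa$ Cohen reals or $\kappa$ random reals. In $V[g]$, let $\prec$ be a Borel strict partial order on a Polish space, and let $L$ be any subset of that space on which $\prec$ is an $\eta_1$-order. Then $(L,\prec)$ is isomorphic to $\Su$.
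\end{theorem}
\begin{proof}
We work in $V[g]$, where $\Su$ and all Borel codes are interpreted. Using a Borel injection, we may assume that the space is $2^\omega$. We construct a labelling $\varphi$ of $L$ together with supports $B_s$ for $s\in\Su$.

Suppose that the proper initial segments of $s$ have been dealt with. Let $J_s$ be the set of all $y\in2^\omega$ satisfying \eqref{sides} with $\prec$ in place of $<$. This is a countable intersection of Borel sets, and $L_s=L\cap J_s$. By (F1) and (F2), choose a support $B_s$ that contains $B_{s\res\xi}$ for every $\xi<|s|$ and is such that $\prec$ and $J_s$ have codes in $V[g\res B_s]$. List as tasks at $s$ all Borel maps $2^n\to2^\omega$, $n\leq\omega$, that are coded in $V[g\res B_s]$. There are $\aleph_1$ of these, by (F4). Let $f$ be the current task at $s$. If some element of $L_s$ splits $(f,f^{-1}(J_s))$, let $\varphi(s)$ be such an element. Otherwise let $\varphi(s)\in L_s$ be arbitrary.

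By Lemma \ref{label} it is enough to show that $\varphi$ is onto. Suppose that $x\in L$ is not in the range, and take $z\in2^{\omega_1}$ with $x\in L_{z\res\xi}$ for all $\xi$. Write $x=F(g\res A)$ as in (F2). The sets $A\cap B_{z\res\xi}$ increase with $\xi$ and $A$ is countable, so there are $\xi_0<\omega_1$ and a support $R$ with
\[A\cap B_{z\res\xi}=R\qquad\text{for all }\xi\geq\xi_0.\]
Let $D=A\setminus R$, and identify $D$ with some $n\leq\omega$ by a bijection in $V$. Put $r=g\res D$, and define $f:2^D\to2^\omega$ by $f(t)=F((g\res R)\cup t)$. Then $f(r)=x$. Also $f$ is coded in $V[g\res B_{z\res\xi_0}]$, so it is listed at $z\res\xi_0$. The Borel sets
\[X_\xi=f^{-1}(J_{z\res\xi}),\qquad\xi<\omega_1,\]
decrease with $\xi$, and each of them contains $r$.

Consider any of the uncountably many $\xi\geq\xi_0$ such that $f$ is current at $z\res\xi$. The model $V[g\res B_{z\res\xi}]$ has codes for $\prec$, $f$ and $X_\xi$, and $D$ is disjoint from $B_{z\res\xi}$. By (F3) and Lemma \ref{split}, the point $x=f(r)$ splits $(f,X_\xi)$. Since $x\in L_{z\res\xi}$, the label $y=\varphi(z\res\xi)$ was also chosen to split $(f,X_\xi)$. Now $X_{\xi+1}$ is either $\{t\in X_\xi:f(t)\prec y\}$ or $\{t\in X_\xi:y\prec f(t)\}$, so $X_\xi\setminus X_{\xi+1}$ is not small. We have found uncountably many disjoint non-small Borel subsets of $2^D$, which is impossible.
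\end{proof}

\begin{cor}\label{chains}
In the models of Theorem \ref{main}, every maximal chain in $\Pc$ and every maximal chain in $\omf$ is isomorphic to $1+\Su+1$.
\end{cor}
\begin{proof}
The projections in $\Bc$ form a Polish space in the strong operator topology. We have $\pi(p)\leq\pi(q)$ iff
\[\forall m\ \exists n\quad\|(1-q)p(1-P_n)\|\leq2^{-m},\]
and for fixed $m$ and $n$ the inequality defines a closed set of pairs $(p,q)$. Hence the relation $\pi(p)<\pi(q)$ is a Borel strict partial order. Given a maximal chain in $\Pc$, choose one lift of each element other than $0$ and $1$. By Lemma \ref{eta}, the theorem applies to the set of these lifts. For $\omf$, use strict almost inclusion on $P(\omega)$ in the same way.
\end{proof}

\begin{cor}\label{hadwin}
If ZFC is consistent, then it does not prove Hadwin's conjecture. In fact, if GCH holds and $\kappa$ is any cardinal of uncountable cofinality, there is a ccc extension in which $\cc=\kappa$ and all maximal chains in $\Pc$ are order-isomorphic.
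\end{cor}
\begin{proof}
Since $\kappa^{\aleph_0}=\kappa$, adding $\kappa$ Cohen reals or $\kappa$ random reals makes $\cc=\kappa$.
\end{proof}

\section{A maximal chain in ZFC}

We now build a maximal chain in $\omega_1$ steps, whatever the size of $\cc$, and use it to determine when the order type $1+\Su+1$ occurs. Maximality will come from a version of Hausdorff's gap condition \cite{Hau} for projections.

A family of numbers indexed by a countable set \emph{tends to $0$} if, for each $\epsilon>0$, only finitely many of its terms exceed $\epsilon$ in absolute value. A family $(w_i)$ of unit vectors is \emph{weakly null} if $\langle v,w_i\rangle\to0$ for every $v\in\Hc$. In that case $\|Tw_i\|\to0$ for every compact $T$. For such a family and $c\in\Pc$, write $cw_i\to0$ if $\|qw_i\|\to0$ for a lift $q$ of $c$. This does not depend on the lift, and it passes from $c$ to every $c'\leq c$.

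\begin{definition}
Let $(p_i)_{i\in I}$ be a countable family of nonzero projections in $\Bc$. An element $c\in\Pc$ \emph{avoids} $(p_i)$ if there is a weakly null family of unit vectors $w_i\in{\rm ran}(p_i)$ with $cw_i\to0$.
\end{definition}

If $c$ avoids a family, so does everything below $c$. Adding finitely many nonzero projections to the family makes no difference.

\begin{lemma}\label{avoid}
Let $(p_\xi)_{\xi<\omega_1}$ be nonzero projections in $\Bc$. If $c\in\Pc$ avoids $(p_\xi)_{\xi<\delta}$ for every $\delta<\omega_1$, then $\pi(p_\xi)\not\leq c$ for some $\xi$.
\end{lemma}
\begin{proof}
Let $q$ lift $c$, and suppose that every $(1-q)p_\xi$ is compact. There are then $n<\omega$ and $\delta<\omega_1$ such that $\|(1-P_n)(1-q)p_\xi\|<1/2$ for infinitely many $\xi<\delta$. Let $(w_\xi)_{\xi<\delta}$ witness that $c$ avoids $(p_\xi)_{\xi<\delta}$. For those infinitely many $\xi$,
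\[1=\|w_\xi\|\leq\|qw_\xi\|+\|P_n(1-q)w_\xi\|+1/2.\]
This is impossible, as the first two terms on the right tend to $0$.
\end{proof}

\begin{lemma}\label{step}
Let $\delta$ be a countable limit ordinal. Let $(a_\xi)_{\xi<\delta}$ be strictly increasing and $(b_\xi)_{\xi<\delta}$ strictly decreasing in $\Pc$, with $0<a_\xi<b_\xi$, and let $p_\xi$ lift $a_\xi$. If each $b_\xi$ avoids $(p_\zeta)_{\zeta<\xi}$, then some interpolant of $(\{a_\xi\},\{b_\xi\})$ avoids $(p_\xi)_{\xi<\delta}$.
\end{lemma}
\begin{proof}
Take an interpolant $c'$ by Lemma \ref{eta}, and choose a basis diagonalizing $c'$ and all the $a_\xi$. Say $c'=\pi(P_{C'})$. Let $0=\delta_0<\delta_1<\cdots$ be cofinal in $\delta$, and put $I_k=[\delta_k,\delta_{k+1})$. Since $c'\leq b_{\delta_{k+1}}$, there are vectors $(w_\xi)_{\xi\in I_k}$ witnessing that $c'$ avoids $(p_\xi)_{\xi\in I_k}$. The sets
\[F_k=\{\delta_k\}\cup\{\xi\in I_k:\|P_{C'}w_\xi\|+\|P_kw_\xi\|>2^{-k}\}\]
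are finite. Let $F=\bigcup_kF_k$. The family $(w_\xi)_{\xi\in\delta\setminus F}$ is weakly null and satisfies $c'w_\xi\to0$, since this is true on each $I_k$ and the bound $2^{-k}$ holds on all of $I_k\setminus F_k$.

It remains to deal with $F$, which is cofinal in $\delta$ and has order type $\omega$. Enumerate it as $\xi_0<\xi_1<\cdots$. Choose sets $\emptyset=A_{-1}\subs A_0\subs A_1\subs\cdots\subs C'$ with $a_{\xi_j}=\pi(P_{A_j})$ for $j\geq0$. Each $A_j\setminus A_{j-1}$ is infinite and $P_{A_j}-p_{\xi_j}$ is compact, so we can pick $n_j\in A_j\setminus A_{j-1}$ with $\|(1-p_{\xi_j})e_{n_j}\|<2^{-j-1}$. Redefine $w_{\xi_j}$ to be the normalization of $p_{\xi_j}e_{n_j}$. Then $\|w_{\xi_j}-e_{n_j}\|\to0$, so the whole family $(w_\xi)_{\xi<\delta}$ is weakly null.

Let $C=C'\setminus\{n_j:j<\omega\}$ and $c=\pi(P_C)$. Only finitely many points were removed from each $A_j$, so $c$ is still an interpolant. Since $c\leq c'$ and $P_Ce_{n_j}=0$, we have $cw_\xi\to0$ over all of $\delta$.
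\end{proof}

A single interpolant will not be enough; we need a sequence of them that leaves no room below the $b_\xi$. The averaging in the next proof is related to the thinness construction in \cite[Section 2]{Wof}.

\begin{lemma}\label{roth}
Let $(b_k)_{k<\omega}$ be strictly decreasing in $\Pc$, and let $c<b_k$ for all $k$. Let $(w_i)$ be a countable, possibly empty, weakly null family of unit vectors with $cw_i\to0$. Then there is a strictly increasing sequence $(c_\alpha)_{\alpha<\bb}$ with $c_0=c$ such that $(\{c_\alpha\},\{b_k\})$ is a pregap with no interpolant and $c_\alpha w_i\to0$ for each $\alpha$.
\end{lemma}
\begin{proof}
We first show that every infinite-dimensional subspace $E$ contains unit vectors $u$ with $\sup_i|\langle u,w_i\rangle|$ as small as we like. Given $N$, choose orthonormal $v_1,\dots,v_N\in E$ for which the finite sets $G_l=\{i:|\langle v_l,w_i\rangle|>1/N\}$ are pairwise disjoint. To do this, take $v_l$ orthogonal to the earlier vectors and to every $w_i$ with $i\in G_1\cup\dots\cup G_{l-1}$. Then $u=N^{-1/2}\sum_lv_l$ satisfies $|\langle u,w_i\rangle|\leq2N^{-1/2}$ for all $i$.

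Choose a basis and sets $B_0\supseteq B_1\supseteq\cdots\supseteq C$ with $b_k=\pi(P_{B_k})$ and $c=\pi(P_C)$. The sets $D_k=B_k\setminus B_{k+1}$ are infinite. By the first paragraph there are orthonormal vectors $u_{k,m}\in{\rm ran}(P_{D_k})$, for $k,m<\omega$, with $|\langle u_{k,m},w_i\rangle|\leq2^{-k-m}$ for all $i$. If $Q$ is the projection onto their closed span, then
\[\|Qw_i\|^2=\sum_{k,m}|\langle u_{k,m},w_i\rangle|^2\to0\]
by dominated convergence.

Let $(f_\alpha)_{\alpha<\bb}$ be unbounded in $\omega^\omega$, with $f_0=0$ and with $f_\alpha(k)<f_\beta(k)$ for all large $k$ whenever $\alpha<\beta$. Let $Q_\alpha\leq Q$ be the projection onto the closed span of $\{u_{k,m}:m<f_\alpha(k)\}$, and put $c_\alpha=\pi(P_C+Q_\alpha)$. This sequence is strictly increasing, $c_0=c$, and $c_\alpha w_i\to0$. All but finitely many of the vectors defining $Q_\alpha$ lie in ${\rm ran}(P_{B_{k+1}})$, so $c_\alpha\leq b_{k+1}<b_k$.

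Suppose that $q$ lifts an interpolant. Each $qP_{D_k}$ is compact, so there is $h\in\omega^\omega$ with $\|qu_{k,h(k)}\|<1/2$ for all $k$. Take $\alpha$ such that $f_\alpha(k)>h(k)$ for infinitely many $k$. For these $k$ we have $\|(1-q)Q_\alpha u_{k,h(k)}\|>1/2$. Thus $(1-q)Q_\alpha$ is not compact, contradicting $c_\alpha\leq\pi(q)$.
\end{proof}

The next lemma transfers two classical facts about $\omf$ (see \cite{Rot,Bla}) to $\Pc$. We claim no novelty for it.

\begin{lemma}\label{small}
(a) If $\bb=\omega_1$ and $c<b$ in $\Pc$, there is a strictly increasing sequence $(c_\alpha)_{\alpha<\omega_1}$ with $c_0=c$ such that $(\{c_\alpha\},\{b\})$ is a pregap with no interpolant.

(b) If $\bb>\omega_1$, then every pregap $(\{a_\alpha\}_{\alpha<\omega_1},\{b_k\}_{k<\omega})$ in $\Pc$, with $(a_\alpha)$ strictly increasing and $(b_k)$ strictly decreasing, has an interpolant.
\end{lemma}
\begin{proof}
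(a) The corner $(b-c)\Cc(b-c)$ is isomorphic to $\Cc$, so we may assume $c=0$ and $b=1$. Let $(f_\alpha)_{\alpha<\omega_1}$ be unbounded. Choose infinite sets $X_\alpha\subs\omega$, strictly decreasing modulo finite sets, such that $X_0=\omega$ and the increasing enumeration of $X_{\alpha+1}$ dominates $f_\alpha$. Put $c_\alpha=1-\pi(P_{X_\alpha})$.

An interpolant would give a projection $q$ of infinite rank with $(1-P_{X_\alpha})q$ compact for all $\alpha$. Choose orthonormal $v_n\in{\rm ran}(q)$ and finite intervals $I_0<I_1<\cdots$ with $\|P_{I_n}v_n\|>1/2$. Since $\|(1-P_{X_\alpha})v_n\|\to0$, each $X_\alpha$ meets all but finitely many $I_n$. Its enumeration is therefore eventually dominated by $k\mapsto\max I_{2k}$. This function then bounds $(f_\alpha)$, a contradiction.

(b) We may assume $b_0=1$. Write $b_k=\pi(P_{B_k})$, where $\omega=B_0\supseteq B_1\supseteq\cdots$ and $\bigcap_kB_k=\emptyset$, and let $D_k=B_k\setminus B_{k+1}$. Let $p_\alpha$ lift $a_\alpha$. As $P_{D_k}p_\alpha$ is compact, there is $f_\alpha(k)$ with $\|P_{D_k\setminus f_\alpha(k)}p_\alpha\|\leq2^{-k}$. Let $h$ eventually dominate every $f_\alpha$, and let $C=\bigcup_k(D_k\cap h(k))$. Each $C\setminus B_k$ is finite, and
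\[(1-P_C)p_\alpha=\sum_kP_{D_k\setminus h(k)}p_\alpha\]
is a norm-convergent sum of compact operators. So $\pi(P_C)$ is an interpolant.
\end{proof}

From now on, let $\theta=\omega_1$ if $\bb=\omega_1$, and let $\theta=\cc$ otherwise. Thus $\bb\leq\theta\leq\cc$.

\begin{definition}
A \emph{cut} of a chain $L\subs\Pc$ is a pregap $(A,B)$ with $A\cup B=L$. Its \emph{characters} are the cofinality of $A$ and the coinitiality of $B$. The cut is \emph{open} if it has an interpolant in $\Pc$. A \emph{ladder} for an open cut $(A,B)$ is a set $K$ of interpolants such that:
\begin{enumerate}
\item $K$ is the union of a strictly decreasing sequence and a strictly increasing sequence, each of length at most $\theta$, which have the same first term (the \emph{center} of $K$);
\item neither $(A,K)$ nor $(K,B)$ has an interpolant.
\end{enumerate}
\end{definition}

\begin{theorem}\label{zfc}
There is a continuous increasing sequence $(L_\xi)_{\xi<\omega_1}$ of chains in $\Pc$, with $L_0=\{0,1\}$, such that:
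\begin{itemize}
\item[(a)] $L_{\xi+1}$ is obtained by adding to $L_\xi$ a ladder $K(t)$ for each open cut $t$ of $L_\xi$;
\item[(b)] both characters of every open cut of every $L_\xi$ are less than $\theta$;
\item[(c)] $L_*=\bigcup_\xi L_\xi$ is a maximal chain.
\end{itemize}
\end{theorem}
\begin{proof}
Interpolants of different cuts of a chain are comparable, so (a) always produces a chain. If $t$ is an open cut of $L_\delta$ and $\xi\leq\delta$, let $t\res\xi$ be the cut that it induces on $L_\xi$, which is also open.

Suppose that $t$ is an open cut of $L_{\xi+1}$. By condition (2) for ladders, $K(t\res\xi)$ meets both sides of $t$. As soon as $L_{\xi+1}$ is defined, choose $a(t),b(t)\in K(t\res\xi)$ on the lower and upper sides of $t$ respectively, and choose a lift $p(t)$ of $a(t)$. For an open cut $t$ of $L_\delta$ and $\xi<\delta$, let $a^t_\xi$, $b^t_\xi$, $p^t_\xi$ be the objects chosen for $t\res(\xi+1)$. Then $(a^t_\xi)_{\xi<\delta}$ is strictly increasing, $(b^t_\xi)_{\xi<\delta}$ is strictly decreasing, and $0<a^t_\xi<b^t_\xi$. If $\delta$ is a limit ordinal, these sequences are cofinal and coinitial in the two sides of $t$.

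Property (b) now follows from (a) at the earlier stages. The characters are $1$ at stage $0$ and $\omega$ at limit stages. At a successor stage they are the cofinality of a proper initial segment of a ladder and the coinitiality of a proper final segment of it, and these are less than $\theta$.

We choose the ladders so that, for each open cut $t$ of $L_\delta$,
\begin{equation}\label{promise}
\text{every element of $K(t)$ avoids $(p^t_\xi)_{\xi<\delta}$.}
\end{equation}

Suppose first that $\delta$ is $0$ or a successor. Then any ladder satisfies \eqref{promise}. This is vacuous for $\delta=0$. For $\delta=\xi+1$, every interpolant of $t$ is below $b(t)$, which avoids $(p^t_\zeta)_{\zeta<\xi}$ and hence $(p^t_\zeta)_{\zeta\leq\xi}$. To see that a ladder exists, take any interpolant $c$ as center. If $\bb=\omega_1$, then by (b) the upper side of $t$ has coinitiality $1$ or $\omega$, and Lemma \ref{small}(a) or Lemma \ref{roth} supplies the increasing half. If $\bb>\omega_1$, continue a strictly increasing sequence of interpolants from $c$ for as long as possible, and pass to a cofinal subsequence of length at most $\cc$ that starts at $c$. The decreasing half is obtained in the same way after applying $a\mapsto1-a$.

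Now suppose that $\delta$ is a limit, and let $(\delta_k)_{k<\omega}$ be strictly increasing and cofinal in $\delta$. By \eqref{promise} at the earlier stages, Lemma \ref{step} gives an interpolant $c$ of $t$ that avoids $(p^t_\xi)_{\xi<\delta}$, with witnesses $(w_\xi)$, say. Apply Lemma \ref{roth} to $c$, $(b^t_{\delta_k})$ and $(w_\xi)$ to get the increasing half of the ladder. Its terms satisfy \eqref{promise} with the same witnesses. For the decreasing half, apply Lemma \ref{roth} to $1-c$, $(1-a^t_{\delta_k})$ and the empty family, and take complements. These terms are at most $c$, so they too satisfy \eqref{promise}. This completes the construction.

To prove (c), suppose that $d\notin L_*$ is comparable with every element of $L_*$. It determines an open cut $t_\xi$ of each $L_\xi$. Let $p_\xi=p(t_{\xi+1})$, so that $\pi(p_\xi)<d$ for all $\xi$. For each $\delta<\omega_1$ we have $d<b(t_{\delta+1})\in K(t_\delta)$, so $d$ avoids $(p_\xi)_{\xi<\delta}$ by \eqref{promise}. This contradicts Lemma \ref{avoid}.
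\end{proof}

To identify $L_*$ when $\bb=\omega_1$, we use a form of the known uniqueness of the minimal $\eta_1$-order (cf.\ \cite[Chapter 1]{DW}). Labellings give a short proof.

\begin{lemma}\label{sub}
An $\eta_1$-order that embeds into $\Su$ is isomorphic to $\Su$.
\end{lemma}
\begin{proof}
Let $L\subs\Su$ be an $\eta_1$-order. Since $\Su$ has no strictly monotone $\omega_2$-sequence, for each $u\in\Su$ there is $N_u\subs L$ of size at most $\aleph_1$ that contains a cofinal subset of $\{y\in L:y\leq u\}$ and a coinitial subset of $\{y\in L:y\geq u\}$. Build a labelling $\varphi$ of $L$ as follows. List as tasks at $s$ the elements of $N_u$, for $u=\emptyset$ and for every initial segment $u$, proper or not, of a label $\varphi(s\res\xi)$ with $\xi<|s|$. Let $\varphi(s)$ be the current task whenever that task belongs to $L_s$, and an arbitrary element of $L_s$ otherwise.

Suppose that $x\in L$ is not in the range, and take $z$ as in Lemma \ref{label}. Every task listed along $z$ lies outside $L_{z\res\xi}$ for all large $\xi$. We show by induction on $\alpha\leq|x|$ that, for all large $\xi$, every element of $L_{z\res\xi}$ extends $x\res\alpha$. This is clear for $\alpha=0$, and it passes to countable limits. Suppose that it holds for some $\alpha<|x|$, and let $u=x\res\alpha$. Some label along $z$ extends $u$, so $N_u$ is listed along $z$. By symmetry assume $x(\alpha)=1$, and take $y\in N_u$ with $u\leq y\leq x$. For large $\xi$ the convex set $L_{z\res\xi}$ contains $x$ but not $y$. Its elements are then greater than $u$ and extend $u$, so they extend $u\cat1$, as required.

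The case $\alpha=|x|$ shows that $N_x$ is listed along $z$. But $x\in N_x$, and $x$ belongs to every $L_{z\res\xi}$, a contradiction.
\end{proof}

\begin{theorem}\label{bthm}
$\Pc$ has a maximal chain isomorphic to $1+\Su+1$ iff $\bb=\omega_1$.
\end{theorem}
\begin{proof}
($\Leftarrow$): We embed $L_\xi\setminus\{0,1\}$ into $\Su$ by recursion on $\xi$, taking unions at limits. Since $\theta=\omega_1$, each open cut $t$ of $L_\xi$ has countable characters. The points of $\Su$ lying between the images of its two sides (with $0$ and $1$ omitted) therefore form an $\eta_1$-order. Such an order contains a copy of $\omega_1^*+\omega_1$, so $K(t)$ embeds into it. Doing this for every $t$ extends the embedding to $L_{\xi+1}\setminus\{0,1\}$. Thus $L_*\setminus\{0,1\}$ embeds into $\Su$, and Lemmas \ref{eta} and \ref{sub} apply.

($\Rightarrow$): No point of $\Su$ lies between the increasing sequence $(0^\omega\cat1^\alpha)_{\alpha<\omega_1}$ and the decreasing sequence $(0^k)_{k<\omega}$, since it would have to extend every $0^\omega\cat1^\alpha$. In a maximal chain of type $1+\Su+1$, the corresponding pregap has no interpolant in the chain, and so has none in $\Pc$. By Lemma \ref{small}(b), $\bb=\omega_1$.
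\end{proof}

\begin{cor}\label{char}
The following are equivalent:
\begin{itemize}
\item[(a)] every chain in $\Pc$ embeds into $\Su$;
\item[(b)] every maximal chain in $\Pc$ is isomorphic to $1+\Su+1$;
\item[(c)] $\bb=\omega_1$ and all maximal chains in $\Pc$ are isomorphic.
\end{itemize}
\end{cor}
\begin{proof}
Lemmas \ref{eta} and \ref{sub} show that (a) implies (b). The converse holds because $1+\Su+1$ embeds into $\Su$: the extensions of $\langle1,0\rangle$ form a copy of $\Su$ between $\emptyset$ and $\langle1\rangle$. Theorem \ref{bthm} gives the equivalence of (b) and (c).
\end{proof}

\section{MA and maximal chains}

Under MA, all limits in $\Pc$ in the sense of \cite{Wof} have cofinality $\cc$ \cite[Corollary 3.3]{Wof}, so the invariant used there cannot tell two maximal chains apart. We distinguish them by their cuts instead. A \emph{$(\cc,\cc)$-cut} is a cut both of whose characters equal $\cc$.

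\begin{lemma}\label{nocut}
If CH fails, the maximal chain $L_*$ of Theorem \ref{zfc} has no $(\cc,\cc)$-cut.
\end{lemma}
\begin{proof}
Suppose that $(A,B)$ is one. Since $\cc>\omega_1$, there is a least $\delta<\omega_1$ such that $A\cap L_\delta$ is cofinal in $A$ and $B\cap L_\delta$ is coinitial in $B$. The characters are uncountable, so $\delta$ is neither $0$ nor a limit. Write $\delta=\xi+1$ and $t=(A\cap L_\xi,B\cap L_\xi)$.

An element of $A$ that does not interpolate $t$ is at most some element of $A\cap L_\xi$, and dually for $B$. So $t$ is open, by the minimality of $\delta$. If $K(t)$ missed $A$, then $A\cap L_\xi$ would be cofinal in $A$, contrary to Theorem \ref{zfc}(b). The same applies to $B$. It follows that $K(t)\cap A$ is cofinal in $A$ and $K(t)\cap B$ is coinitial in $B$. If the center of $K(t)$ is in $A$, then $K(t)\cap B$ is well-ordered and has a least element. Otherwise $K(t)\cap A$ has a greatest element. In both cases one character of $(A,B)$ is $1$, a contradiction.
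\end{proof}

The gap in the next lemma is due to Zamora-Avil\'es \cite{Zam}. We include a proof to make the hypothesis explicit. Let $\addN$ be the additivity of Lebesgue measure, and recall that $\addN\leq\bb$. We use Bartoszy\'nski's theorem in the following form (see \cite[Section 5]{Bla}). Given fewer than $\addN$ functions from $\omega$ to a countable set, and positive integers $h(n)\to\infty$, there are sets $\Phi(n)$ of size at most $h(n)$ such that each of the functions $f$ has $f(n)\in\Phi(n)$ for all large $n$.

\begin{lemma}\label{cut}
If $\addN=\cc$, then some maximal chain in $\Pc$ has a $(\cc,\cc)$-cut.
\end{lemma}
\begin{proof}
Write $\Hc=\bigoplus_n\Hc_n$ with $\dim\Hc_n=4^n$. Let $(u_{n,i})_{i<4^n}$ be an orthonormal basis of $\Hc_n$ and $(v_{n,j})_{j<4^n}$ its discrete Fourier transform, so that $|\langle u_{n,i},v_{n,j}\rangle|=2^{-n}$. Let $\Ic$ be the set of sequences $S=(S_n)$ with $S_n\subs\{0,\dots,4^n-1\}$ and $2^{-n}|S_n|\to0$. Write $S\leq S'$ if $S_n\subs S'_n$ for all large $n$. For $S\in\Ic$, let $p_S$ and $q_S$ be the projections onto the closed spans of $\{u_{n,i}:i\in S_n\}$ and $\{v_{n,i}:i\in S_n\}$. The restriction of $p_Sq_S$ to $\Hc_n$ has Hilbert--Schmidt norm $2^{-n}|S_n|$, so $p_Sq_S$ is compact.

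Any family of fewer than $\cc$ elements of $\Ic$ has an upper bound in $\Ic$. Indeed, since $\bb=\cc$, there are positive $\epsilon_n\to0$ such that every $S$ in the family has $|S_n|\leq\epsilon_n2^n$ for large $n$. Apply Bartoszy\'nski's theorem to the functions $n\mapsto S_n$ with $h(n)=\lceil\epsilon_n^{-1/2}\rceil$. For each $n$, take the union of those members of $\Phi(n)$ that are subsets of $\{0,\dots,4^n-1\}$ of size at most $\epsilon_n2^n$. The resulting sequence is an upper bound, and it lies in $\Ic$ because $h(n)\epsilon_n\to0$. We can make the bound strict by adding one more point for each large $n$.

Since $|\Ic|=\cc$, there is thus a strictly increasing cofinal sequence $(S^\alpha)_{\alpha<\cc}$ in $\Ic$. The strictly increasing sequence $(\pi(p_{S^\alpha}))$ and the strictly decreasing sequence $(1-\pi(q_{S^\alpha}))$ form a pregap. Suppose that $r$ lifts an interpolant. Then $(1-r)p_S$ and $rq_S$ are compact for every $S\in\Ic$. Let $i_n$ minimize $\|ru_{n,i}\|$ and let $j_n$ maximize $\|rv_{n,j}\|$. Taking $S_n=\{i_n,j_n\}$, we get $\|ru_{n,i_n}\|\to1$ and $\|rv_{n,j_n}\|\to0$. This contradicts the equality
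\[\sum_{i<4^n}\|ru_{n,i}\|^2=\sum_{j<4^n}\|rv_{n,j}\|^2,\]
both sides of which are the squared Hilbert--Schmidt norm of $r$ restricted to $\Hc_n$. So the pregap has no interpolant. As $\cc=\addN$ is regular, any maximal chain containing it has a $(\cc,\cc)$-cut.
\end{proof}

\begin{theorem}
Assume $\addN=\cc$. Then all maximal chains in $\Pc$ are order-isomorphic iff CH holds.
\end{theorem}
\begin{proof}
If CH holds, this is Hadwin's theorem \cite{Had}. If CH fails, Lemma \ref{cut} gives a maximal chain with a $(\cc,\cc)$-cut and Lemma \ref{nocut} gives one without.
\end{proof}

\begin{cor}\label{macor}
Hadwin's conjecture holds in every model of MA.
\end{cor}
\begin{proof}
MA implies $\addN=\cc$ (see \cite[Section 7]{Bla}).
\end{proof}

\end{document}
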